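\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Pas}{\mathcal P_{\mathrm{as}}}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pisf}{\mathsf\Pi}
\newcommand{\nsC}{\mathsf C}
\newcommand{\modnab}{\boldsymbol\nabla}
\newcommand{\bq}{\bar q}
\newcommand{\bt}{\bar t}
\newcommand{\bT}{\overline T}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\bnab}{\overline\nabla}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\area}{area}
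\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the nonsymmetric shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonsymmetric shuffle theorem of Blasiak, Haiman, Morse, Pun and Seelinger evaluates $\modnab^{-1}\nsC_\alpha$ as a generating function for flagged parking functions. Its proof rests on the double Dyck path algebra, the stable limit DAHA, and the theory of flagged LLT polynomials.

We give a short proof that uses none of these and assumes no form of the shuffle theorem. We write parking functions as words in an algebra of $t$-commuting variables. The generating functions for chains in this algebra satisfy a Hecke exchange relation, which identifies a trace of their products with $\nabla$ applied to the Mimachi--Noumi Cauchy kernel. The theorem is one linear combination of the coefficients of this identity.
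\end{abstract}

\maketitle

\section{Introduction}

The shuffle theorem, conjectured by Haglund et al.\ \cite{HHLRU}, identifies $\nabla e_k$ with a generating function for parking functions. Carlsson and Mellit \cite{CM} proved it in the sharper compositional form proposed by Haglund, Morse and Zabrocki \cite{HMZ}, where one prescribes the points at which the Dyck path meets the diagonal. Their argument, like Mellit's extension of it to rectangles \cite{Mellit}, runs through the representation theory of the double Dyck path algebra. Later proofs \cite{paths,CMnabla} reach the formula for $\nabla e_k$ by way of Cauchy identities.

Blasiak, Haiman, Morse, Pun and Seelinger \cite{nsshuffle} lifted the compositional theorem to an identity of almost symmetric functions, with $\nabla$ replaced by an operator $\modnab$ that is diagonal on the modified nonsymmetric Macdonald polynomials of \cite{nspleth}. To prove it, they translate the core of \cite{CM,Mellit} into the language of signed flagged LLT polynomials and remove the signs using a theorem of \cite{nspleth}. They then match $\modnab$ with an endomorphism of the double Dyck path algebra, by means of the stable limit DAHA \cite{BW,IonWu} and a Monk rule. Qiu and Zhang \cite{QZ} have since obtained a Delta version, also building on flagged LLT polynomials.

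Here we prove the theorem directly. Beyond the definitions needed to state it, we use four classical facts about nonsymmetric Macdonald polynomials in finitely many variables, listed in \S\ref{ss:mac}.

\subsection{Main theorem}\label{ss:main}
Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a strict composition of $k$, with $r\ge1$, and put $k_j=\alpha_1+\dots+\alpha_{j-1}$. We record a Dyck path $\pi$ from $(0,0)$ to $(k,k)$ by its area sequence $(a_1,\dots,a_k)$, so that $a_1=0$, $0\le a_{i+1}\le a_i+1$, and $\area(\pi)=\sum a_i$. Let $\mathbb D^\alpha_{k,k}$ be the set of paths for which $a_i=0$ exactly when $i\in\{k_1+1,\dots,k_r+1\}$. A \emph{flagged word parking function} on such a path is a word $w\in\ZZ_+^k$ satisfying
\[
w_i<w_{i+1}\ \text{ whenever } a_{i+1}=a_i+1,\qquad\quad w_{k_j+1}\le j\ \text{ for } j=1,\dots,r.
\]
The statistic $\dinv(\pi,w)$ counts the pairs $i<j$ such that either $a_i=a_j$ and $w_i<w_j$, or $a_i=a_j+1$ and $w_i>w_j$. The definitions of $\modnab$ and of the nonsymmetric compositional Hall--Littlewood polynomial $\nsC_\alpha$ are recalled in \S\ref{ss:defs}.

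\begin{thm}[{\cite[Theorem 1.1.1]{nsshuffle}}]\label{t:main}
For every strict composition $\alpha$ of $k$,
\begin{equation}\label{e:main}
\modnab^{-1}\nsC_\alpha=\sum_{\pi\in\mathbb D^\alpha_{k,k}}\ \sum_{w} q^{-\area(\pi)}\,t^{-\dinv(\pi,w)}\,x_{w_1}\cdots x_{w_k},
\end{equation}
where $w$ runs over the flagged word parking functions on $\pi$.
\end{thm}

As explained in \cite{nsshuffle}, the compositional shuffle theorem follows from \eqref{e:main} by Weyl symmetrization. The variants for $(km,kn)$-Dyck paths in \cite{nsshuffle} are not considered here.

The idea of our proof is to compute $\modnab^{-1}$ on a Cauchy kernel in variables $x$ and $y$. On the kernel, $\modnab^{-1}$ can be traded for an operator in the $y$ variables, and the coefficient of $x_{w_1}\cdots x_{w_k}$ is then accessible one letter at a time. This gives a formula for $\modnab^{-1}$ of the kernel as a trace (Theorem \ref{t:trace}). Both this formula and the passage from the kernel to $\nsC_\alpha$ come from a single exchange relation (Proposition \ref{p:exchange}).

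\subsection{Related work}
The closest earlier result is Carlsson and Mellit's formula for $\nabla$ on the symmetric Cauchy kernel \cite{CMnabla}, from which they deduce the formula for $\nabla e_k$. Theorem \ref{t:trace} is a nonsymmetric counterpart of it, proved by a different method.

Our chain generating functions are the noncommutative elementary symmetric functions of a unit interval order. Their commutativity is due to Hwang \cite{Hwang}, following Shareshian and Wachs \cite{SW}. Kim and Oh \cite{KO} use closely related operators to recast the compositional shuffle theorem in determinantal form. Combining an exchange relation with a twisted trace is the method behind the matrix product formulas for Macdonald polynomials in \cite{BorWhe,CGW}. Other borrowed ideas are credited where they occur.

\subsection{Organization}
Section \ref{s:prelim} contains the definitions and all the results we quote. In Section \ref{s:kernel} we move $\modnab$ across the Cauchy kernel. Section \ref{s:chains} establishes the exchange relation and the trace formula. In Section \ref{s:proof} we deduce Theorem \ref{t:main} and give examples.

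\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Let $\kk=\QQ(q,t)$, $\bq=q^{-1}$ and $\bt=t^{-1}$. We use plethystic notation, with $X=x_1+x_2+\cdots$, $X_j=x_1+\dots+x_j$ and $\Omega=\sum_{l\ge0}h_l$. Thus $\Omega[A+B]=\Omega[A]\,\Omega[B]$, and $\Omega[z]=1/(1-z)$ for a monomial $z$.

Let $\Pc(r)$ be the polynomial ring in $x_1,\dots,x_r$ over the ring of symmetric functions in $X$ with coefficients in $\kk$, and let $\Pas=\bigcup_r\Pc(r)$. We write $f|_n$ for the result of setting $x_i=0$ in $f$ for all $i>n$. Expressions involving $y,y_1,y_2,\dots$ are formal power series in these variables, and linear maps are applied to them coefficientwise.

For $\beta\in\NN^n$ with partition rearrangement $\mu=\beta_+$, set
\[
\epsilon_\beta=q^{\mathsf n(\mu^*)}t^{\mathsf n(\mu)}=\prod_{i}\prod_{j=1}^{\mu_i}q^{j-1}t^{i-1}.
\]

\subsection{Nonsymmetric Macdonald polynomials}\label{ss:mac}
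Let $s_i$ exchange $x_i$ and $x_{i+1}$. Define operators on $\kk[x_1,\dots,x_n]$ by
\begin{equation}\label{e:T}
T_if=s_if+(1-t)\,x_i\,\frac{f-s_if}{x_i-x_{i+1}},\qquad \Phi f=f(x_2,\dots,x_n,qx_1).
\end{equation}
The operator $T_i$ is invertible, is linear over the $s_i$-invariant polynomials, and sends $1\mapsto1$ and $x_{i+1}\mapsto tx_i$. Checking on $1$ and $x_{i+1}$, we see that $(T_i+t)f$ is always $s_i$-invariant and that $T_i\,x_{i+1}T_i=tx_i$ as operators.

For $\beta\in\NN^n$, let $E_\beta=E_\beta(x_1,\dots,x_n;\bq,t)$ be the nonsymmetric Macdonald polynomial in the conventions of \cite{HHL}, with $q$ inverted. These polynomials are homogeneous and form a basis of $\kk[x_1,\dots,x_n]$. We need the following facts.
\begin{itemize}
\item[(M1)] $T_iE_\beta$ is a linear combination of $E_\beta$ and $E_{s_i\beta}$.
\item[(M2)] $x_1\Phi E_\beta$ is a scalar multiple of $E_{(\beta_n+1,\beta_1,\dots,\beta_{n-1})}$.
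\item[(M3)] $T_{n-1}\cdots T_1\Phi\,E_\beta=q^{\beta_n}\,t^{\#\{i\,:\,\beta_i>\beta_n\}}E_\beta$.
\item[(M4)] There are scalars $b_\beta\in\kk$ such that
\[
\prod_{j=1}^n\Omega\Big[y_j\Big(x_j+(1-t)X_{j-1}+\frac{\bq\,(1-t)}{1-\bq}X_n\Big)\Big]
=\sum_{\beta\in\NN^n}b_\beta\,E_\beta(x;\bq,t)\,E_\beta(y;q,\bt\,).
\]
\end{itemize}
Facts (M1) and (M2) are the Knop--Sahi recurrence \cite{HHL,Knop,Sahi}, and (M3) is one of the defining eigenvalue equations \cite[(1.15)]{MN}. Fact (M4) is the Cauchy identity of Mimachi and Noumi \cite[Theorem 2.1]{MN}. Their polynomials differ from those of \cite{HHL} by reversing the variables and the index and inverting both parameters. This does not affect (M4), since its left side is unchanged when each $x_i$ is exchanged with $y_{n+1-i}$.

\subsection{The operators $\Pisf_r$ and $\modnab$}\label{ss:defs}
The definitions here are those of \cite{nspleth,nsshuffle}. Let $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. For $\beta\in\ZZ^r$, the Demazure character $\Dc_\beta$ is $\pi_{i_1}\cdots\pi_{i_l}x^{\beta_+}$, where $\beta_+$ is the weakly decreasing rearrangement of $\beta$ and $s_{i_1}\cdots s_{i_l}$ is a shortest product taking $\beta_+$ to $\beta$. The $\Dc_\beta$ form a basis of the Laurent polynomials in $x_1,\dots,x_r$. The linear map $\pol$ fixes $\Dc_\beta$ if $\beta\in\NN^r$ and kills it otherwise. \emph{Nonsymmetric plethysm} is the linear map on $\Pc(r)$ given by
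\[
\Pisf_r\big(f(x_1,\dots,x_r)\,g[X]\big)=g\Big[\frac X{1-t}\Big]\,\pol\Big(\frac{f}{\prod_{1\le i<j\le r}(1-tx_i/x_j)}\Big),
\]
with the denominator expanded in powers of $t$. For $\alpha$ as in \S\ref{ss:main}, one defines
\[
\nsC_\alpha=(-t)^{k-r}\,\Pisf_r(x^\alpha).
\]

Let $\eta\in\NN^r$ and let $\lambda$ be a partition. For large $M$, let $g_M\in\kk[x_1,\dots,x_M]$ be the integral form of $E_{(\eta;\lambda;0,\dots,0)}$, Hecke symmetrized in $x_{r+1},\dots,x_M$. For us it matters only that $g_M$ is obtained from $E_{(\eta;\lambda;0,\dots,0)}$ by applying a linear combination of products of the $T_i$. The stable Macdonald polynomial $\check J_{\eta|\lambda}\in\Pc(r)$ is the coefficientwise $t$-adic limit of the $g_M$. The modified polynomials $\check{\mathsf H}_{\eta|\lambda}=\Pisf_r\check J_{\eta|\lambda}$, for $r\ge0$ and $\eta$ not ending in $0$, form a basis of $\Pas$, and $\modnab$ is defined on this basis by
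\[
\modnab\,\check{\mathsf H}_{\eta|\lambda}=\epsilon_{(\eta;\lambda)}\,\check{\mathsf H}_{\eta|\lambda}.
\]
The existence of the limits and the basis property \cite{BW,nspleth} are presupposed by the statement of Theorem \ref{t:main}. We use nothing else about these polynomials.

\section{Nonsymmetric $\nabla$ and the Cauchy kernel}\label{s:kernel}

In this section we reduce $\modnab$ to an operator on polynomials in finitely many variables, and then use (M4) to make it act on the $y$ variables.

\subsection{Nonsymmetric plethysm}
The following description of $\Pisf_r$ is from \cite{nspleth}. We include a proof, based on a constant term pairing of the kind used by Fu and Lascoux \cite{FL}.

\begin{lemma}\label{l:pleth}
For any symmetric function $g$,
\[
\Pisf_r\Big(g[(1-t)X]\prod_{j=1}^r\Omega\big[y_j(x_j+(1-t)X_{j-1})\big]\Big)=g[X]\prod_{j=1}^r\Omega[y_jX_j].
\]
\end{lemma}

\begin{proof}
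We may take $g=1$. Put $\Delta=\prod_{i<j}(1-x_i/x_j)$, and let $\langle f\rangle$ be the constant term of $f\Delta$ in $x_1,\dots,x_r$. A polynomial $f$ is determined by the values $\langle x^{-\gamma}f\rangle$ for $\gamma\in\NN^r$, because its lexicographically smallest term survives in $f\Delta$.

Since $(\pi_if-f)\Delta$ is antisymmetric under $s_i$, we have $\langle\pi_if\rangle=\langle f\rangle$. Hence $\langle\pi_i(f)\,f'\rangle=\langle\pi_i(f)\,\pi_i(f')\rangle=\langle f\,\pi_i(f')\rangle$. As the $\pi_i$ preserve $\kk[x_1^{-1},\dots,x_r^{-1}]$, it follows that $\langle x^{-\gamma}\Dc_\beta\rangle=\langle x^{\beta_+}f'\rangle$ for some $f'$ in this ring. If $\beta\notin\NN^r$ this is zero, since every term of $x^{\beta_+}f'\Delta$ has a negative power of $x_r$. Therefore $\langle x^{-\gamma}\pol f\rangle=\langle x^{-\gamma}f\rangle$ for all Laurent polynomials $f$ and all $\gamma\in\NN^r$.

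We must show that $\pol Q_t=Q_0$, where
\[
Q_t=\prod_{j}\frac1{1-x_jy_j}\ \prod_{i<j}\frac{1-tx_iy_j}{(1-x_iy_j)(1-tx_i/x_j)}.
\]
By the above, it suffices to show that $\langle x^{-\gamma}Q_t\rangle$ does not depend on $t$. Apart from the factor $1/(1-x_ry_r)$, the product $x^{-\gamma}Q_t\Delta$ is a power series in $x_r^{-1}$. Its constant term in $x_r$ is thus found by deleting that factor and substituting $y_r$ for $x_r^{-1}$. This turns $x_r^{-\gamma_r}$ into $y_r^{\gamma_r}$, and the other factors with $j=r$ cancel. By induction on $r$ we get $\langle x^{-\gamma}Q_t\rangle=y^\gamma$.
\end{proof}

Thus $\Pisf_r$ sends $h_\lambda[(1-t)X]\prod_jh_{\eta_j}[x_j+(1-t)X_{j-1}]$ to $h_\lambda[X]\prod_jh_{\eta_j}[X_j]$. Both families are bases of $\Pc(r)$, because the $j$-th factor is monic of degree $\eta_j$ in $x_j$. Neither product changes if we append a zero to $\eta$. So the $\Pisf_r$ are restrictions of a single bijection $\Pisf$ of $\Pas$. We set
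\[
\nabla_\infty=\Pisf^{-1}\modnab\,\Pisf,\qquad\text{so that}\qquad \nabla_\infty\check J_{\eta|\lambda}=\epsilon_{(\eta;\lambda)}\check J_{\eta|\lambda}.
\]

\subsection{The operator $\nabla$ in finitely many variables}
Define operators on $\kk[x_1,\dots,x_n]$ by
\[
\nabla_nE_\beta=\epsilon_\beta E_\beta,\qquad\quad \xi_j=x_j\,T_{j-1}\cdots T_1\,\Phi\,T_{n-1}\cdots T_j\quad(1\le j\le n).
\]
Part (i) of the next lemma is a form of Cherednik's conjugation by the Gaussian \cite{Cherednik}; a stable version appears in \cite[\S8.2]{nsshuffle}. Part (ii) is a form of Knop's stability \cite{Knop}.

\begin{lemma}\label{l:nabla}
\emph{(i)} $\nabla_n$ commutes with each $T_i$, and $\nabla_n\,x_j=\xi_j\,\nabla_n$.

\emph{(ii)} Let $\rho_if=f(x_1,\dots,x_{i-1},0,x_i,\dots,x_{n-1})$. Then $\rho_i\nabla_n=\nabla_{n-1}\rho_i$ for $1\le i\le n$.

\emph{(iii)} For all $f\in\Pas$ and all $n$, we have $(\nabla_\infty f)|_n=\nabla_n(f|_n)$.
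\end{lemma}

\begin{proof}
(i) By (M1), $\nabla_n$ commutes with the $T_i$. By (M3) it commutes with $Y=T_{n-1}\cdots T_1\Phi$, and hence with $\Phi$. Increasing $\beta_n$ by one adds a box to $\beta_+$ in column $\beta_n+1$ and row $\#\{i:\beta_i>\beta_n\}+1$. This multiplies $\epsilon_\beta$ by the eigenvalue in (M3). So (M2) gives
\[
\nabla_n\,x_1\Phi=x_1\Phi\,Y\,\nabla_n=\xi_1\Phi\,\nabla_n=\xi_1\nabla_n\Phi.
\]
Canceling $\Phi$ proves the case $j=1$. The other cases follow from $x_{j+1}=tT_j^{-1}x_jT_j^{-1}$ and its consequence $\xi_{j+1}=tT_j^{-1}\xi_jT_j^{-1}$.

(ii) From \eqref{e:T} we read off
\[
\rho_iT_i=\rho_{i+1},\qquad \rho_1T_{i+1}=T_i\rho_1,\qquad \rho_2\Phi=\Phi\rho_1.
\]
Hence $\rho_1\xi_{j+1}=\xi_j\rho_1$ for $j\ge1$, while $\rho_1\xi_1=0$. Since $\nabla_nx^\beta=\xi_1^{\beta_1}\cdots\xi_n^{\beta_n}\cdot1$ by (i), this proves the case $i=1$. The general case follows from $\rho_i=\rho_1T_1\cdots T_{i-1}$.

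(iii) It is enough to take $f=\check J_{\eta|\lambda}=\lim g_M$. Put $\epsilon=\epsilon_{(\eta;\lambda)}$. By (i), $\nabla_Mg_M=\epsilon g_M$. By (ii), $g_M|_n$ lies in the kernel of $\nabla_n-\epsilon$ on the finite-dimensional space of forms of degree $|\eta|+|\lambda|$. This kernel is cut out by linear equations, so it also contains the $t$-adic limit $f|_n$.
\end{proof}

\subsection{Moving $\nabla$ across the kernel}
We write $\bT_i$, $\bPhi$, $\bar\xi_j$ and $\bnab_n$ for the operators obtained from $T_i$, $\Phi$, $\xi_j$ and $\nabla_n$ by replacing $x,q,t$ with $y,\bq,\bt$. They act on series in $y_1,\dots,y_n$ degree by degree, and are linear over the coefficients. In particular, $\bnab_n$ multiplies $E_\beta(y;q,\bt\,)$ by $\epsilon_\beta^{-1}$. Define alphabets
\begin{equation}\label{e:alph}
W_j=(1-t)\Big(X_j+\frac{\bq}{1-\bq}X\Big)\ \ (j\ge0),\qquad S_0=W_0,\qquad S_j=W_{j-1}+x_j\ \ (j\ge1).
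\end{equation}

\begin{prop}\label{p:kernel}
Let $m\ge0$, $n=m+r$ and $(f_1,\dots,f_n)=(0^m,1,2,\dots,r)$. Then
\[
\Pisf\,\nabla_\infty^{-1}\prod_{i=1}^n\Omega[y_iS_{f_i}]=\bnab_n\prod_{i=1}^n\Omega\Big[y_i\Big(X_{f_i}+\frac{\bq}{1-\bq}X\Big)\Big].
\]
\end{prop}

\begin{proof}
Let $K=\prod_i\Omega[y_iS_{f_i}]$ and let $M\ge r$. The operators $\nabla_{m+M}^{-1}$ and $\bnab_{m+M}$ have the same effect on the kernel in (M4), taken in $m+M$ variables. Substitute $(0^m,x_1,\dots,x_M)$ for the $x$ variables and $(y_1,\dots,y_n,0,\dots,0)$ for the $y$ variables. The kernel becomes $K|_M$, and Lemma \ref{l:nabla}(ii) gives $\nabla_M^{-1}(K|_M)=\bnab_n(K|_M)$. Since $M$ is arbitrary, $\nabla_\infty^{-1}K=\bnab_nK$ by Lemma \ref{l:nabla}(iii). Now apply $\Pisf$, which commutes with $\bnab_n$, and use Lemma \ref{l:pleth}.
\end{proof}

\section{Chains and parking functions}\label{s:chains}

From now on we fix $N\ge r$ and work with labels $w_i\le N$. We introduce an algebra in which both the right side of \eqref{e:main} and the right side of Proposition \ref{p:kernel} can be expressed as traces.

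\subsection{An algebra of words}
A \emph{letter} is an integer $c\ge-N$. It can be written uniquely as $c=aN-w$ with $a\ge0$ and $1\le w\le N$, and we give it the weight $z_c=\bq^{\,a}x_w$. For a word $\mathbf c=c_1\cdots c_l$, let
\[
\inv(\mathbf c)=\#\{i<j:0<c_i-c_j<N\}.
\]
Let $\Uc$ be the $\QQ(t)$-algebra with a generator $u_c$ for each letter and relations
\[
u_du_c=\bt\,u_cu_d\quad(0<d-c<N),\qquad\quad u_du_c=u_cu_d\quad(d-c\ge N).
\]
The products $u_{\mathbf c}=u_{c_1}\cdots u_{c_l}$ for weakly increasing words form a basis, and any $u_{\mathbf c}$ is $\bt^{\,\inv(\mathbf c)}$ times the basis element with the same letters. We enlarge $\Uc$ by allowing infinite linear combinations of words of bounded length. There is then a linear map
\[
\tr\colon\Uc\to\QQ(t)[[\bq\,]][x_1,\dots,x_N],\qquad \tr(u_{\mathbf c})=\bt^{\,\inv(\mathbf c)}z_{c_1}\cdots z_{c_l}.
\]
We compare its values with polynomials over $\kk$ by embedding $\kk$ in $\QQ(t)((\bq\,))$. For $V\in\Uc$,
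\begin{align}
\tr(u_cV)&=z_c\tr(V)\qquad\text{if $V$ involves only letters $\ge c$},\label{e:tr1}\\
\tr(u_{c+N}V)&=\bq\,\tr(Vu_c).\label{e:tr2}
\end{align}
The first identity is clear. For the second, a letter $d$ forms an inversion with an initial $c+N$ if and only if $c<d<c+N$, which is also the condition for it to form an inversion with a final $c$.

\subsection{The exchange relation}
A \emph{chain} is a word, possibly empty, with $c_{i+1}\ge c_i+N$ for all $i$. Define
\[
H_a(y)=\sum_{\substack{\text{chains }c_1\cdots c_l\\ \text{with all }c_i\ge a}}y^l\,u_{c_1}\cdots u_{c_l},\qquad\quad D_{a,b}(y)=H_a(y)-H_b(y).
\]
The letter $u_a$ commutes with $H_{a+N}(y)$, and the chains beginning with $a$ are counted by
\begin{equation}\label{e:G}
G_a(y):=H_a(y)-H_{a+1}(y)=y\,u_aH_{a+N}(y).
\end{equation}

\begin{prop}\label{p:exchange}
For all letters $a,b,c$ with $a\le b\le a+N$ and $c<a\le c+N$,
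\begin{align}
H_a(y_1)H_a(y_2)&=H_a(y_2)H_a(y_1),\label{e:comm}\\
\bT_1\big(H_b(y_1)D_{a,b}(y_2)\big)&=\bt\,D_{a,b}(y_1)H_b(y_2),\label{e:ex}\\
\bT_1\big(u_cH_{c+N}(y_1)H_a(y_2)\big)&=H_a(y_1)\,u_cH_{c+N}(y_2).\label{e:pass}
\end{align}
\end{prop}

\begin{proof}
The identities can be checked on one basis word at a time, so we may set $u_d=0$ for all $d$ beyond some bound. They are then trivial for large $a$, and we use descending induction on $a$. The main step is to show that
\begin{equation}\label{e:step}
\bT_1\big(F(y_1)G_a(y_2)\big)=\bt\,G_a(y_1)F(y_2)
\end{equation}
for $F=H_b$ with $a<b\le a+N$. Since $H_b=H_{a+N}+\sum_{b\le d<a+N}G_d$, it suffices to treat each of these summands.

For $F=H_{a+N}$, we have $F(y_1)G_a(y_2)=y_2\,u_aF(y_1)F(y_2)$. Here $F(y_1)F(y_2)$ is symmetric by induction, and $\bT_1(y_2)=\bt y_1$, so \eqref{e:step} holds. For $F=G_d$ with $a<d<a+N$, we have
\[
G_d(y_1)G_a(y_2)=\bt\,y_1y_2\,u_a\cdot u_dH_{d+N}(y_1)H_{a+N}(y_2).
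\]
By induction we may use \eqref{e:pass} with $(d,a+N)$ in place of $(c,a)$. It shows that $\bT_1$ sends this product to $\bt\,y_1y_2\,u_aH_{a+N}(y_1)\,u_dH_{d+N}(y_2)=\bt\,G_a(y_1)G_d(y_2)$. This proves \eqref{e:step}.

Identity \eqref{e:ex} is trivial for $b=a$. For $b>a$ it follows from \eqref{e:step} and induction, as $D_{a,b}=G_a+D_{a+1,b}$.

Next, by \eqref{e:G} and the case $F=H_{a+1}$ of \eqref{e:step},
\begin{multline*}
H_a(y_1)H_a(y_2)=H_{a+1}(y_1)H_{a+1}(y_2)+y_1y_2\,u_a^2H_{a+N}(y_1)H_{a+N}(y_2)\\
+t\,(\bT_1+\bt\,)\big(H_{a+1}(y_1)G_a(y_2)\big).
\end{multline*}
The first two terms are symmetric in $y_1,y_2$ by induction, and so is anything in the image of $\bT_1+\bt$. This gives \eqref{e:comm}.

Finally, let $b=c+N$. Each chain in $D_{a,b}$ has exactly one letter strictly between $c$ and $c+N$, and its other letters exceed $c+N$. Hence $H_au_c=u_c(H_b+\bt D_{a,b})$. By \eqref{e:comm} for $H_b$ and \eqref{e:ex}, we also have $\bT_1\big(H_b(y_1)H_a(y_2)\big)=(H_b+\bt D_{a,b})(y_1)\,H_b(y_2)$. Together these give \eqref{e:pass}.
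\end{proof}

\subsection{Parking functions as words}
For $1\le j\le r$, a \emph{$j$-block} is a nonempty word $c_1\cdots c_l$ with
\[
-j\le c_1<0,\qquad c_2,\dots,c_l\ge0,\qquad c_{i+1}<c_i+N\ \text{ for all }i.
\]
Let $B_{j,l}$ be the sum of $u_{\mathbf c}$ over the $j$-blocks of length $l$, and abbreviate $D_j=D_{-j,0}$.

\begin{lemma}\label{l:blocks}
\emph{(i)} After setting $x_i=0$ for $i>N$, the right side of \eqref{e:main} is $\tr(B_{1,\alpha_1}\cdots B_{r,\alpha_r})$.

\emph{(ii)} $H_0(y)^{-1}D_j(y)=\sum_{l\ge1}(-\bt\,)^{l-1}B_{j,l}\,y^l$.
\end{lemma}

\begin{proof}
(i) Encode a pair of sequences $(a_i)$, $(w_i)$ by the letters $c_i=a_iN-w_i$. Then $c_{i+1}<c_i+N$ says that either $a_{i+1}\le a_i$, or $a_{i+1}=a_i+1$ and $w_i<w_{i+1}$. This is automatic if $c_{i+1}<0$. Also, $c_i<0$ says that $a_i=0$, and $-j\le c_i<0$ says that $a_i=0$ and $w_i\le j$. So the pairs $(\pi,w)$ in \eqref{e:main} correspond to the concatenations of a $1$-block, a $2$-block, \dots, an $r$-block, of lengths $\alpha_1,\dots,\alpha_r$. Finally, $0<c_i-c_j<N$ holds exactly when $a_i=a_j$ and $w_i<w_j$, or $a_i=a_j+1$ and $w_i>w_j$. Thus $\inv(\mathbf c)=\dinv(\pi,w)$.

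(ii) Put $B(y)=\sum_l(-1)^{l-1}B_{j,l}y^l$. We first show that $B(y)H_0(y)=D_j(y)$, by a cancellation in the style of Cartier and Foata \cite{CF}. A word $c_1\cdots c_n$ with $-j\le c_1<0\le c_2,\dots,c_n$ occurs in $B(y)H_0(y)$ once for each way of cutting it into a block followed by a chain. There is no such cut unless $\{i:c_{i+1}\ge c_i+N\}=\{p,\dots,n-1\}$ for some $1\le p\le n$. If $p>1$, the block may have length $p-1$ or $p$, and the two terms cancel. If $p=1$, the word is a chain and occurs once, with sign $+$. These chains are the terms of $D_j(y)$.

Now \eqref{e:T} shows that $\bT_1f$ and $f$ agree when $y_2=\bt y_1$. So \eqref{e:ex} specializes to $H_0(y)D_j(\bt y)=\bt\,D_j(y)H_0(\bt y)$. Therefore
\[
H_0(y)^{-1}D_j(y)=t\,D_j(\bt y)H_0(\bt y)^{-1}=t\,B(\bt y).\qedhere
\]
\end{proof}

\subsection{The trace formula}

\begin{thm}\label{t:trace}
If $\theta_1\ge\dots\ge\theta_n$ are letters with $\theta_1\le\theta_n+N$, then
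\begin{equation}\label{e:trace}
\tr\big(H_{\theta_1}(y_1)\cdots H_{\theta_n}(y_n)\big)=\bnab_n\prod_{i=1}^n\ \prod_{c\ge\theta_i}\frac1{1-z_cy_i}.
\end{equation}
\end{thm}

\begin{proof}
Call the left and right sides $L_\theta$ and $R_\theta$. Let $c=\theta_n$, let $j$ be the first index with $\theta_j=c$, and form $\theta'$ by increasing $\theta_j$ by one. Then $\theta'$ again satisfies the hypotheses, and Lemma \ref{l:nabla}(i) gives
\[
R_{\theta'}=(1-z_c\,\bar\xi_j)\,R_\theta.
\]
We show that $L$ obeys the same recurrence. By \eqref{e:G},
\[
L_\theta-L_{\theta'}=y_j\tr\big(H_{\theta_1}(y_1)\cdots H_{\theta_{j-1}}(y_{j-1})\cdot u_cH_{c+N}(y_j)\cdot H_c(y_{j+1})\cdots H_c(y_n)\big).
\]
Since $c<\theta_i\le c+N$ for $i<j$, we can use \eqref{e:pass} $j-1$ times to move $u_cH_{c+N}$ to the front. Then \eqref{e:tr1} removes $u_c$. As $\theta_i=c$ for $i\ge j$, the result is
\[
L_\theta-L_{\theta'}=z_c\,y_j\,\bT_{j-1}\cdots\bT_1\tr\big(H_{c+N}(y_1)\,H_{\theta_1}(y_2)\cdots H_{\theta_{n-1}}(y_n)\big).
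\]
Applying \eqref{e:tr2} to each letter of a chain in turn gives $\tr(H_{c+N}(y_1)V)=\tr(VH_c(\bq y_1))$. So the trace just displayed is $L_\theta(y_2,\dots,y_n,\bq y_1)=\bPhi L_\theta$. By \eqref{e:comm}, $L_\theta$ is symmetric in $y_j,\dots,y_n$, and hence is fixed by $\bT_{n-1}\cdots\bT_j$. Thus $L_\theta-L_{\theta'}=z_c\,\bar\xi_jL_\theta$, as claimed.

Suppose that $L_\theta-R_\theta\ne0$, and consider its nonzero homogeneous component of lowest degree in $y$. That degree is positive, since both sides have constant term $1$. Because $\bar\xi_j$ raises degree, this component does not change when $\theta$ is replaced by $\theta'$. Iterating the replacement sends every $\theta_i$ to infinity. But then each component of positive degree of $L_\theta$ and of $R_\theta$ tends to zero $\bq$-adically, a contradiction.
\end{proof}

\section{The nonsymmetric shuffle theorem}\label{s:proof}

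Proposition \ref{p:kernel} and Theorem \ref{t:trace} determine $\Pisf\,\nabla_\infty^{-1}$ on a basis. It remains to evaluate it on the monomial $x^\alpha$.

\subsection{From the kernel to monomials}
Recall the alphabets $W_j$ and $S_j$ from \eqref{e:alph}. For $0\le j\le r$, let $\Rc_j\subseteq\Pc(j)$ be the $\QQ(t)$-algebra generated by the algebraically independent elements $x_1,\dots,x_j$ and $h_1[W_0],h_2[W_0],\dots$. For $j\ge1$, the element $h_l[S_j]$ is a monic polynomial of degree $l$ in $x_j$ over $\Rc_{j-1}$. Hence $\Rc_r$ has the $\QQ(t)$-basis $h_\lambda[W_0]\,h_{\eta_1}[S_1]\cdots h_{\eta_r}[S_r]$, where $\lambda$ is a partition and $\eta\in\NN^r$.

Writing $H_a^{(l)}$ for the coefficient of $y^l$ in $H_a(y)$, define a $\QQ(t)$-linear map $\Theta\colon\Rc_r\to\Uc$ by
\[
\Theta\big(h_\lambda[W_0]\,h_{\eta_1}[S_1]\cdots h_{\eta_r}[S_r]\big)=H_0^{(\lambda_1)}H_0^{(\lambda_2)}\cdots\,H_{-1}^{(\eta_1)}\cdots H_{-r}^{(\eta_r)}.
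\]

\begin{prop}\label{p:theta}
For all $F\in\Rc_r$, we have $(\Pisf\,\nabla_\infty^{-1}F)|_N=\tr\Theta(F)$.
\end{prop}

\begin{proof}
For $0\le j\le r$, the sum $\sum_{c\ge-j}z_c$ equals $X_j+\frac{\bq}{1-\bq}X_N$. So the right side of Proposition \ref{p:kernel}, restricted to $N$ variables, is the right side of \eqref{e:trace} for $\theta=(0^m,-1,\dots,-r)$. Comparing coefficients in $y$ proves the assertion for each basis element $F$.
\end{proof}

\begin{prop}\label{p:mono}
We have $(-t)^{k-r}\,\Theta(x^\alpha)=B_{1,\alpha_1}\cdots B_{r,\alpha_r}$.
\end{prop}

\begin{proof}
Let $\Ic_j=x_1\cdots x_j\Rc_j$. We claim that, for $0\le j\le r$,
\begin{equation}\label{e:thW}
\Theta\big(F\,\Omega[yW_j]\big)=\Theta(F)\,H_0(y)\qquad(F\in\Ic_j).
\end{equation}
For $j=0$ this follows from \eqref{e:comm}. Let $j\ge1$ and assume the claim for $j-1$. Since $W_{j-1}=S_j-x_j$ and $W_j=S_j-tx_j$, we have
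\[
\delta(y):=\Omega[yS_j]-\Omega[yW_{j-1}]=x_jy\,\Omega[yS_j],\qquad \Omega[yW_j]=(1-tx_jy)\,\Omega[yS_j].
\]
By definition, $\Theta(F\,\Omega[yS_j])=\Theta(F)H_{-j}(y)$ for $F\in\Rc_{j-1}$. Subtracting the claim for $j-1$ gives
\begin{equation}\label{e:thD}
\Theta\big(F\,\delta(y)\big)=\Theta(F)\,D_j(y)\qquad(F\in\Ic_{j-1}).
\end{equation}
There is also a commutative analog of \eqref{e:ex}, namely
\[
\bT_1\big(\Omega[y_1W_{j-1}]\,\delta(y_2)\big)=\bt\,\delta(y_1)\,\Omega[y_2W_j].
\]
Indeed, after removing the symmetric factor $x_j\Omega[(y_1+y_2)S_j]$, this says only that $\bT_1$ sends $y_2-x_jy_1y_2$ to $\bt y_1-x_jy_1y_2$. Therefore, for $F\in\Ic_{j-1}$,
\begin{align*}
\Theta\big(F\,\delta(y_1)\,\Omega[y_2W_j]\big)
&=t\,\bT_1\,\Theta\big(F\,\Omega[y_1W_{j-1}]\,\delta(y_2)\big)\\
&=t\,\bT_1\big(\Theta(F)\,H_0(y_1)D_j(y_2)\big)&&\text{by \eqref{e:thD} and induction}\\
&=\Theta(F)\,D_j(y_1)H_0(y_2)&&\text{by \eqref{e:ex}}\\
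&=\Theta\big(F\,\delta(y_1)\big)\,H_0(y_2)&&\text{by \eqref{e:thD}.}
\end{align*}
The coefficients $Fx_jh_l[S_j]$ of the series $F\delta(y_1)$ span $\Ic_j$, so \eqref{e:thW} holds for $j$.

Now let $F\in\Ic_{j-1}$. The series $F'(y)=F\,\Omega[-yW_{j-1}]$ has coefficients in $\Ic_{j-1}$, so \eqref{e:thW} gives $\Theta(F'(y))H_0(y)=\Theta(F)$. Then by \eqref{e:thD},
\[
\Theta\Big(F\,\frac{x_jy}{1-x_jy}\Big)=\Theta\big(F'(y)\,\delta(y)\big)=\Theta(F)\,H_0(y)^{-1}D_j(y).
\]
By Lemma \ref{l:blocks}(ii), this says that $(-t)^{l-1}\Theta(Fx_j^l)=\Theta(F)B_{j,l}$ for all $l\ge1$. Since $\alpha$ is strict, we can apply this with $F=x_1^{\alpha_1}\cdots x_{j-1}^{\alpha_{j-1}}$ and $l=\alpha_j$ for $j=1,\dots,r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the definitions of $\nsC_\alpha$ and $\nabla_\infty$, and Propositions \ref{p:theta} and \ref{p:mono},
\[
(\modnab^{-1}\nsC_\alpha)|_N=(-t)^{k-r}\,(\Pisf\,\nabla_\infty^{-1}x^\alpha)|_N=(-t)^{k-r}\tr\Theta(x^\alpha)=\tr(B_{1,\alpha_1}\cdots B_{r,\alpha_r}).
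\]
By Lemma \ref{l:blocks}(i), the two sides of \eqref{e:main} thus agree in $N$ variables. This holds for every $N\ge r$, so they are equal.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\alpha=(2)$ and put $X'=x_2+x_3+\cdots$. Lemma \ref{l:nabla} gives $\nabla_\infty(x_1^2)=qx_1^2+(1-t)x_1X'$ and $\nabla_\infty(x_1X')=t\,x_1X'$. Hence
\[
\modnab^{-1}\nsC_{(2)}=\Pisf\big(-t\,\nabla_\infty^{-1}x_1^2\big)=\Pisf\big(\bq\,x_1((1-t)X-x_1)\big)=\bq\,x_1X'.
\]
On the other side, the $1$-blocks of length two are the words $(-1,\,N-w)$ with $2\le w\le N$. They have no inversions, so $\tr B_{1,2}=\bq\,x_1(x_2+\dots+x_N)$.
\end{example}

\begin{example}
For $\alpha=(2,1)$, we append a $2$-block of length one and obtain the words $(-1,\,N-w,\,-v)$ with $2\le w\le N$ and $v\in\{1,2\}$. The last letter forms an inversion with the first when $v=2$, and with the second when $w>v$. Therefore
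\[
\modnab^{-1}\nsC_{(2,1)}=\bq\,\bt\,x_1^2(x_2+x_3+\cdots)+\bq\,\bt\,x_1x_2^2+\bq\,\bt^{\,2}x_1x_2(x_3+x_4+\cdots).
\]
\end{example}

\end{document}
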